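\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Local and global stability of steady states for pump-leak models of cell volume control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pump-leak models describe how a cell fixes its volume and ionic composition by active transport. Their stability has been proved for linear current--voltage relations with constant pump rates, and for weak pumps. Here the fluxes are assumed only to be monotone, and the pumps may have any strength. Necessary and sufficient conditions on the valences are found for steady states to be unique, and to be stable, for all such kinetics. For cells in osmotic equilibrium, global stability is proved for the sodium--potassium--chloride model, and for models with one anion and any number of independently transported cations. In particular the results apply to Goldman--Hodgkin--Katz currents with a sodium-dependent pump. No free energy is used: the proofs rely on the ordering of steady states, a sector condition, and a pairing of times along each orbit.
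\end{abstract}

\section{Introduction}

Animal cells contain charged molecules which cannot cross the cell membrane. These draw in water, and the cell avoids swelling by pumping sodium out as fast as it leaks in. The mathematical form of this mechanism, going back to Tosteson and Hoffman \cite{TH}, is a system of balance laws for ions and water termed a {\bf pump-leak model}; see \cite{Jak,HP,KS,Kay} for example. A basic question is whether such a model does regulate: is there a single steady state, and does the cell return to it after a disturbance? Since the laws governing channels and pumps are known only approximately, one would like an answer which does not depend on them.

Much of the work on these models computes steady states or simulates particular cells. The closest general results known to us are due to Mori \cite{Mori}, and rest on a free energy identity. For linear current--voltage relations and constant pump rates, he proved that there is at most one steady state, that it is globally asymptotically stable, and that in its absence the volume tends to infinity. For general currents, including those of Goldman, Hodgkin and Katz (GHK), he proved that a locally stable steady state exists when the pumps are weak enough. This leaves open the case of nonlinear currents with a pump of arbitrary strength, or with a strong pump whose rate responds to the sodium concentration. We obtain the following for monotone kinetics, with no restriction on pump strength:
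\begin{enumerate}
\item An exact description of the valences for which steady states are always unique, and of those for which they are always stable. Both hold for any number of monovalent ions if the mean valence $z$ of the impermeant molecules satisfies $|z|\le1$.
\item Global stability in osmotic equilibrium, for two classes of models with a single anion. One of these contains the standard three-ion GHK model.
\end{enumerate}
The results in \cite{Mori} allow all valences, and finite water permeability in the global statement, so they are not special cases of ours.

Uniqueness is proved by showing that states of zero flux are ordered while a conservation law picks out an unordered set. This argument is familiar from monotone systems with increasing integrals \cite{Mier,DB}. The main new ingredient is an integral inequality (Lemma~\ref{pair}) which replaces the free energy. It is related to the input--output inequalities of control theory \cite{Ang}, and the pairing of times in its proof resembles rainflow counting \cite{Rych}.

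\section{Statement of the results}

Consider a cell of volume $v>0$ containing amounts $n_i>0$ of $N$ permeant ions with valences $z_i$, and a fixed amount $A$ of impermeant molecules with mean valence $z$. The concentrations are $c_i=n_i/v$ and $X=A/v$. The membrane potential, in units of $RT/F$, is $\phi$. The model is
\begin{equation}\label{model}
\dot n_i=-J_i(c,\phi),\qquad \sum_i z_ic_i+zX=0,\qquad \varepsilon\dot v=\sum_ic_i+X-\Pi ,
\end{equation}
where $J_i$ is the net efflux of ion $i$ and $\Pi$ is the external osmolarity. The following conditions will be used.
\begin{enumerate}
\item[A1.] $A,\Pi>0$ and $\varepsilon\ge0$. The $z_i$ are nonzero, and both signs occur.
\item[A2.] $J_1=j_1(c_1,\phi)+r(c_1)$, $J_2=j_2(c_2,\phi)-r(c_1)$, and $J_i=j_i(c_i,\phi)$ for $i\ge3$. These functions are $C^1$ and satisfy
\[
\partial_cj_i>0,\qquad z_i\,\partial_\phi j_i>0,\qquad r'\ge0 .
\]
Unless $z_1=z_2>0$, we require $r\equiv0$.
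\item[A3.] $z_i(z_i-z)\ge0$ for every $i$.
\item[A4.] Permeant ions of the same sign have the same valence.
\end{enumerate}

{\bf Remark on condition A1.} The parameter $\varepsilon$ is the resistance of the membrane to water flow. Water usually moves much faster than ions, and the idealisation $\varepsilon=0$ is termed {\bf osmotic equilibrium}. In that case the last equation of (\ref{model}) determines $v$ from the $n_i$.

{\bf Remark on condition A2.} The function $j_i$ includes both the leak of ion $i$ and any pump acting on it. The inequalities say that efflux increases with internal concentration and with electrical driving force. The term $r$ exchanges internal ion 1 for external ion 2, as the sodium pump does. Differentiating the second equation of (\ref{model}) gives
\begin{equation}\label{current}
\sum_iz_ij_i(c_i,\phi)=0 .
\end{equation}
By A2, this determines $\phi$ as a $C^1$ function of $c$ wherever it has a solution. Thus (\ref{model}) is an ordinary differential equation on the affine set defined by its constraints, and stability is always meant relative to this set.

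{\bf Remark on conditions A3 and A4.} For monovalent ions A4 is automatic, and A3 reads $|z|\le1$.

\medskip
The first result is local.

\begin{theorem}\label{local}
Fix data satisfying A1.
\begin{enumerate}
\item System (\ref{model}) has at most one steady state, for every choice of kinetics satisfying A2, if and only if A3 holds.
\item All its steady states are exponentially stable, for every choice of kinetics satisfying A2, if and only if A3 and A4 hold.
\end{enumerate}
\end{theorem}

A global result needs control of the fluxes at low concentration, and we also restrict the structure of the model:
\begin{enumerate}
\item[A5.] The functions $j_i$ and $r$ are $C^1$, and satisfy the inequalities in A2, up to $c=0$. Moreover $r(0)=0$, $j_i(0,\phi)<0$, and for each $c\ge0$, $j_i(c,\phi)\to-\infty$ as $z_i\phi\to-\infty$.
\item[A6.] $\varepsilon=0$, $z_1=\dots=z_{N-1}=1$, $z_N=-1$, and either
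\begin{enumerate}
\item[i.] $N=3$, or
\item[ii.] $r\equiv0$.
\end{enumerate}
\end{enumerate}

{\bf Remark on condition A5.} This says that an ion absent from the cell enters at a finite positive rate, and that a large inward driving force produces a large influx. It holds for GHK currents.

\begin{theorem}\label{global}
Assume A1--A3, A5 and A6. Then every solution of (\ref{model}) exists and remains positive for all $t\ge0$. If there is a steady state, it is globally asymptotically stable. If there is none, then $v(t)\to\infty$ along every solution.
\end{theorem}

{\bf Notation.} For monovalent ions put $m=\Pi/2$ and $\gamma_\pm=(1\pm z)/2$. Write $\sum_+$ and $\sum_-$ for sums over cations and anions. At a steady state, and at all times if $\varepsilon=0$, the last two equations of (\ref{model}) are equivalent to
\begin{equation}\label{half}
\textstyle\sum_+c_i=m-\gamma_+X,\qquad \sum_-c_i=m-\gamma_-X .
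\end{equation}

\section{Examples}

Let $B(u)=u/(e^u-1)$, a positive function with $B'<0$ and $B(0)=1$. The GHK leak of an ion with permeability $P_i>0$ and external concentration $c_i^e>0$ is
\[
\ell_i(c,\phi)=P_iB(z_i\phi)\,(ce^{z_i\phi}-c_i^e)=P_i\big[B(-z_i\phi)\,c-B(z_i\phi)\,c_i^e\big].
\]
The second form shows that $\ell_i$ has the properties required of $j_i$ in A2 and A5.

\subsection{Example 1}

Let ions $1,2,3$ be sodium, potassium and chloride, with $c_1^e+c_2^e=c_3^e=m$, and let $-1\le z<1$. Let the pump rate $p(c_1)$ be any nondecreasing $C^1$ function on $[0,\infty)$ which vanishes only at $0$. The standard model is
\begin{equation}\label{standard}
J_1=\ell_1+3p(c_1),\qquad J_2=\ell_2-2p(c_1),\qquad J_3=\ell_3 .
\end{equation}
Conditions A2 and A5 hold with $j_1=\ell_1+p$ and $r=2p$.

For each $\phi$ the equations $J_i=0$ have a unique positive solution $c_i=C_i(\phi)$. Here $C_3=me^\phi$ and $C_2\ge c_2^ee^{-\phi}$, while $C_1$ and $C_2$ are strictly decreasing (Lemma~\ref{order} below). By (\ref{half}), steady states correspond to the negative zeros of
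\begin{equation}\label{H}
H(\phi)=\gamma_-(m-C_1-C_2)-\gamma_+(m-C_3).
\end{equation}
This function is strictly increasing, tends to $-\infty$ as $\phi\to-\infty$, and satisfies
\[
H(0)=\gamma_-\Big(\frac3{P_1}-\frac2{P_2}\Big)\,p(C_1(0)).
\]
So there is a steady state if and only if $2P_1<3P_2$. (Existence conditions of this type are familiar \cite{KS,Mori}.) By Theorem~\ref{local} it is unique and exponentially stable for every $\varepsilon\ge0$. For $\varepsilon=0$, Theorem~\ref{global} describes all solutions: \emph{whatever the pump law, the cell converges to its steady state if $2P_1<3P_2$, and swells without bound otherwise.}

\subsection{Example 2}

Take any number of monovalent ions, $|z|\le1$, $r\equiv0$ and $j_i=\ell_i+q_i(c_i)$, where the pump fluxes $q_i$ are $C^1$, nondecreasing and of either sign. This includes GHK currents with constant pump rates of any size. By Theorem~\ref{local} there is at most one steady state, and it is exponentially stable. Suppose in addition that $\varepsilon=0$, that there is one anion, and that $q_i(0)\le0$, so that no pump expels an absent ion. Then A5 and A6(ii) hold, and the stability is global.

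\subsection{Example 3}

Condition A3 cannot be dropped even for the standard model. For every $z<-1$ and $\varepsilon\ge0$ there are external concentrations, permeabilities and a power-law pump for which (\ref{standard}) has at least two steady states, one of them unstable. The calculation is in Appendix~\ref{app}.

\section{Proofs of the results}

\subsection{Summary of the proofs}

Condition A2 makes the states of zero flux an ordered family, and under A3 the constraints select at most one of them. Under A4 the characteristic equation splits into a cation part and an anion part, whose arguments lie in sectors too narrow for cancellation. Affine kinetics show that both conditions are needed.

For the global result, infinite volume is added to the state space as a boundary face. We show that a solution which does not converge to the steady state must approach rest points on this face. Under A6(i) this follows from contraction of area. Under A6(ii) it follows from an inequality saying that each cation concentration moves, on average, against the volume. Finally, if a steady state exists, the cell shrinks near every rest point on the face.

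\subsection{States of zero flux are ordered}

\begin{lemma}\label{order}
Assume A2. Let $J(c^*,\phi^*)=0$ and $\phi\ge\phi^*$.
\begin{enumerate}
\item If $J_i(c,\phi)\le0$ for all cations, then $c_i\le c_i^*$ for all cations.
\item If $J_i(c,\phi)=0$ for an anion $i$, then $c_i\ge c_i^*$.
\end{enumerate}
The conclusions are strict if $\phi>\phi^*$.
\end{lemma}
\begin{proof}
Unless $i=2$ and $r\not\equiv0$, the flux $J_i$ depends only on $(c_i,\phi)$, and the claims are immediate from its strict monotonicity. In the remaining case we already know that $c_1\le c_1^*$. Hence $j_2(c_2,\phi)\le r(c_1)\le r(c_1^*)=j_2(c_2^*,\phi^*)$, and the claim follows in the same way.
\end{proof}

\begin{lemma}\label{unique}
Under A1--A3 there is at most one steady state.
\end{lemma}
\begin{proof}
Eliminating $X$ shows that each steady state satisfies $\sum_i(z_i-z)c_i=-z\Pi$. Take two steady states, with $\phi\ge\phi^*$. If $\phi>\phi^*$, then $z_i(c_i-c_i^*)<0$ for all $i$ by Lemma~\ref{order}. By A3, every term of $\sum_i(z_i-z)(c_i-c_i^*)$ is then nonpositive. Some $z_i$ differs from $z$, so the sum is negative, a contradiction. Thus $\phi=\phi^*$. Applying Lemma~\ref{order} in both directions gives $c=c^*$, and then $X=X^*$.
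\end{proof}

\subsection{The characteristic equation}\label{char}

At a steady state put $\lambda_i=\partial_cj_i$, $\beta_i=|\partial_\phi j_i|$, $\rho=r'(c_1)$ and $\sigma_i=\operatorname{sgn}z_i$. Consider perturbations $u_i=\delta c_i$, $w=\delta v/v$ and $\psi=\delta\phi$, and let $\delta J_i$ be the linearised fluxes. The number $s/v$ is an eigenvalue of the linearisation of (\ref{model}) if and only if
\begin{equation}\label{lin}
s(u_i+c_iw)=-\delta J_i,\qquad \sum_iz_iu_i=zXw,\qquad \sum_iu_i=(X+\varepsilon s)w
\end{equation}
has a nonzero solution $(u,w,\psi)$. Indeed (\ref{lin}) implies $\sum_iz_i\,\delta J_i=0$, which is the linearisation of (\ref{current}), and $(u,w)=0$ forces $\psi=0$.

For $\operatorname{Re}s\ge0$ define
\[
G_1(s)=\frac{s+\lambda_2+\rho}{(s+\lambda_1+\rho)(s+\lambda_2)},\qquad G_i(s)=\frac1{s+\lambda_i}\quad(i\ge2),
\]
and put $I_i=\sigma_i\beta_i\psi+c_isw$. The first equations in (\ref{lin}) give
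\[
u_1=-\frac{I_1}{s+\lambda_1+\rho},\qquad u_2=\frac{\rho u_1-I_2}{s+\lambda_2},\qquad u_i=-G_iI_i\quad(i\ge3).
\]
In particular $u_1+u_2=-G_1I_1-G_2I_2$.

Now assume A4, and let $z_+>0>z_-$ be the two valences. The last two equations in (\ref{lin}) become $\sum_\pm u_i=(\gamma_\pm X+\varepsilon_\pm s)w$, where
\[
\gamma_+=\frac{z-z_-}{z_+-z_-},\quad \gamma_-=\frac{z_+-z}{z_+-z_-},\quad \varepsilon_+=\frac{-z_-\varepsilon}{z_+-z_-},\quad \varepsilon_-=\frac{z_+\varepsilon}{z_+-z_-}.
\]
For monovalent ions this agrees with the earlier definition of $\gamma_\pm$. Set
\[
\textstyle R_\pm=\sum_\pm\beta_iG_i,\qquad T_\pm=s\sum_\pm c_iG_i+\gamma_\pm X+\varepsilon_\pm s .
\]
Then (\ref{lin}) reduces to $R_+\psi+T_+w=0$ and $R_-\psi-T_-w=0$. So the eigenvalues in the closed right half-plane correspond to the zeros of
\begin{equation}\label{Delta}
\Delta=R_+T_-+R_-T_+ .
\end{equation}

\begin{lemma}\label{sector}
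Under A1--A4, $\Delta$ has no zeros with $\operatorname{Re}s\ge0$.
\end{lemma}
\begin{proof}
By A3, $\gamma_\pm\ge0$, and $\gamma_++\gamma_-=1$. For real $s\ge0$ we thus have $R_\pm>0$, $T_\pm\ge0$ and $T_++T_->0$, so $\Delta>0$. By conjugation it remains to treat $\theta=\arg s\in(0,\pi/2]$.

We claim that $-\theta<\arg G_i<0$ for every $i$. The function $\vartheta(\lambda)=\arg(s+\lambda)$ is decreasing on $(0,\infty)$ with values in $(0,\theta)$, which proves the claim for $i\ge2$. Also
\[
\arg G_1=\vartheta(\lambda_2+\rho)-\vartheta(\lambda_2)-\vartheta(\lambda_1+\rho)<0 .
\]
If $\lambda_1\ge\lambda_2$, this is at least $-\vartheta(\lambda_2)>-\theta$. If $\lambda_1<\lambda_2$, then
\[
\frac1{G_1}=s+\lambda_1+\frac{\rho(\lambda_2-\lambda_1)}{s+\lambda_2+\rho}
\]
has real part greater than $\operatorname{Re}s$ and imaginary part at most $\operatorname{Im}s$. Its argument is therefore less than $\theta$, and the claim is proved.

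It follows that $\arg R_\pm\in(-\theta,0)$ and $\arg T_\pm\in(0,\theta]$. Both terms of (\ref{Delta}) are nonzero, with arguments in $(-\theta,\theta)$. They have positive real parts, so $\Delta\ne0$.
\end{proof}

\subsection{Local stability of steady states}

\begin{proof}[Proof of Theorem \ref{local}]
The sufficiency statements are Lemmas~\ref{unique} and~\ref{sector}. For necessity, choose positive $c^*,X^*$ with $\sum z_ic_i^*+zX^*=0$ and $\sum c_i^*+X^*=\Pi$. Since both signs occur among the $z_i$, this is possible, and we can make $X^*$ arbitrarily small while the $c_i^*$ stay bounded away from zero. Take $r\equiv0$ and
\[
j_i=\lambda_i(c_i-c_i^*)+\sigma_i\beta_i\phi ,
\]
with $\lambda_i,\beta_i>0$ to be chosen. Then A2 holds, and $(c^*,X^*)$ is a steady state with $\phi=0$.

Suppose that A3 fails. The numbers $\sigma_i(z_i-z)$ then take both signs, so we can choose $\beta_i>0$ with $\sum_i\sigma_i(z_i-z)\beta_i=0$. Put $\lambda_i=1$. For all small $\phi$, the values $c_i=c_i^*-\sigma_i\beta_i\phi$ and $X=\Pi-\sum c_i$ give a steady state. This proves part 1.

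For part 2, substitute $u_i=-G_iI_i$ into the last two equations of (\ref{lin}), now without assuming A4. Omitting stars, the determinant of the resulting system for $(\psi,w)$ is $\sum_i\beta_iG_iK_i$, where
\[
K_i(s)=\sigma_i\Big[s\sum_l(z_i-z_l)c_lG_l+(z_i-z)X+z_i\varepsilon s\Big].
\]
As $s\to+\infty$, $K_i(s)=|z_i|(\Pi+\varepsilon s)+o(1)$, so the determinant is positive for large $s$. Note that $K_i$ does not involve the $\beta$'s. If $K_i(s_0)<0$ for some $i$ and some $s_0\ge0$, then taking $\beta_i$ large makes the determinant negative at $s_0$, and there is a positive eigenvalue.

If A3 fails, then $K_i(0)<0$ for some $i$. If A4 fails, choose $i,l$ of the same sign with $|z_i|<|z_l|$. Take $X$ and $s_0>0$ so small that
\[
-(|z_l|-|z_i|)c_l+\sigma_i(z_i-z)X+|z_i|\varepsilon s_0<0 .
\]
The left side is the limit of $K_i(s_0)$ as $\lambda_l\to0$ and all other $\lambda$'s tend to infinity. So in both cases there is an unstable steady state.
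\end{proof}

\subsection{The state space has a compactification}

From now on the hypotheses of Theorem~\ref{global} are in force, so $\gamma_\pm\ge0$. Let $\Sigma$ be the compact convex set of nonnegative $(c,X)$ satisfying (\ref{half}). The states of (\ref{model}) are its points with all coordinates positive, and the face $X=0$ represents infinite volume. By A5, the left side of (\ref{current}) increases from $-\infty$ to $\infty$ with $\phi$. Hence $\phi$ is a $C^1$ function on all of $\Sigma$.

Since $n_N=mv-\gamma_-A$, we have $\dot v=\omega$, where
\[
\omega=-j_N(c_N,\phi)/m .
\]
Introduce a new time by $d\tau=dt/v$, and denote $d/d\tau$ by a prime. The model becomes
\begin{equation}\label{compact}
c_i'=-J_i-c_i\,\omega,\qquad X'=-X\omega ,
\end{equation}
which is a $C^1$ vector field on $\Sigma$. The sets $X=0$ and $X>0$ are preserved, and by A5, $c_i'>0$ wherever $c_i=0$. So positive solutions exist and stay positive for all $\tau\ge0$. As $v$ is bounded below, $t\to\infty$ when $\tau\to\infty$.

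Fix a positive solution, and let $\Omega\subseteq\Sigma$ be its limit set as $\tau\to\infty$. It is compact, connected, and a union of complete orbits. No complete orbit in $\Sigma$ contains a point with $c_i=0$, so all $c_i$ are positive on $\Omega$. The rest points of (\ref{compact}) with $X>0$ are exactly the steady states. By Theorem~\ref{local} there is at most one, say $e$, and if $e\in\Omega$ then $\Omega=\{e\}$.

The next three subsections prove:

\begin{lemma}\label{dichotomy}
Either $\Omega=\{e\}$, or $\Omega$ consists of rest points with $X=0$.
\end{lemma}

\subsection{With three ions, area contracts}

\begin{proof}[Proof of Lemma \ref{dichotomy} under A6(i)]
Use $(n_1,n_2)$ as coordinates on the positive states, which form a convex open subset $\mathcal D$ of the plane. We have $v=(n_1+n_2+\gamma_+A)/m$ and $n_3=n_1+n_2+zA$. Put $f_i=c_i/m\in(0,1]$. For $i,l\in\{1,2\}$,
\[
v\,\partial c_i/\partial n_l=\delta_{il}-f_i,\qquad v\,\partial c_3/\partial n_l=1-f_3 .
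\]
Define $\lambda_i,\beta_i,\rho$ as in Section~\ref{char}, but at the current state, and let $\beta=\beta_1+\beta_2+\beta_3$. By (\ref{current}), $\beta\,d\phi=-\lambda_1dc_1-\lambda_2dc_2+\lambda_3dc_3$. Therefore
\begin{align*}
v\Big(\frac{\partial J_1}{\partial n_1}+\frac{\partial J_2}{\partial n_2}\Big)=\rho
&+\frac{\lambda_1}{\beta}\big[(1-f_1)(\beta-\beta_1)+f_1\beta_2\big]\\
&+\frac{\lambda_2}{\beta}\big[(1-f_2)(\beta-\beta_2)+f_2\beta_1\big]
+\frac{\lambda_3}{\beta}(1-f_3)(\beta_1+\beta_2)>0 .
\end{align*}
So the flow in the original time strictly decreases area, and has no periodic orbits.

Suppose that $\Omega$ contains a point of $\mathcal D$. If this is a rest point, then $\Omega=\{e\}$. Otherwise the solution crosses a short transversal through it infinitely often. The arc between two consecutive crossings, closed up along the transversal, bounds a compact region in $\mathcal D$. This region is either backward invariant, or forward invariant and entered by the solution. The first is impossible because area decreases. In the second case $\Omega$ is a compact subset of $\mathcal D$. By the Poincar\'e--Bendixson theorem it contains a rest point, so again $\Omega=\{e\}$.

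There remains the case $X\to0$. The pair $(c_1,X)$ gives coordinates on $\Sigma$, and $\Omega$ is a point or a segment in the line $X=0$. A point is a rest point by invariance. If $\Omega$ is a segment, then $c_1$ crosses each interior value in both directions at arbitrarily late times. So $c_1'$ vanishes at the interior points of $\Omega$, and by continuity on all of $\Omega$.
\end{proof}

\subsection{Each cation moves against the volume}

Assume A6(ii) and fix a cation $i$. Along the solution write $x=c_i$, $y=\log v$, $a=x'$ and $b=y'=\omega$, with subscripts indicating the time. Then
\begin{equation}\label{ab}
a=-j_i(x,\phi)-xb,\qquad b=\hat b(y,\phi):=-j_N(m-\gamma_-Ae^{-y},\phi)/m .
\end{equation}
The function $\hat b$ is nonincreasing in $y$. By compactness of $\Sigma$, there are $\kappa,L>0$ such that $\partial_\phi\hat b\ge\kappa$ and $0<\partial_\phi j_i\le L$ for concentrations in $[0,m]$ and potentials in the interval $\phi(\Sigma)$. Put $\kappa_1=(m+L/\kappa)^{-1}$.

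\begin{lemma}\label{compare}
Let $\tau$ be a time with $a_\tau<0$ and $b_\tau<0$, and let $\sigma$ be a time with $x_\sigma\ge x_\tau$ and $y_\sigma\ge y_\tau$.
\begin{enumerate}
\item If $b_\sigma\ge0$, then $a_\sigma\le a_\tau+x_\tau b_\tau<0$.
\item If $x_\sigma=x_\tau$ and $a_\sigma\ge0$, then $b_\sigma\le b_\tau+\kappa_1a_\tau<0$.
\end{enumerate}
The same holds with all of these inequalities reversed.
\end{lemma}
\begin{proof}
1. Since $\hat b(y_\tau,\phi_\sigma)\ge b_\sigma>b_\tau$, we have $\phi_\sigma>\phi_\tau$. So by (\ref{ab}),
\[
a_\sigma\le-j_i(x_\sigma,\phi_\sigma)\le-j_i(x_\tau,\phi_\tau)=a_\tau+x_\tau b_\tau .
\]
2. With $x=x_\tau\le m$,
\[
|a_\tau|\le a_\sigma-a_\tau=j_i(x,\phi_\tau)-j_i(x,\phi_\sigma)+x(b_\tau-b_\sigma).
\]
If $\phi_\tau<\phi_\sigma$, this gives $|a_\tau|\le m(b_\tau-b_\sigma)$. Otherwise
\[
b_\tau-b_\sigma\ge\hat b(y_\tau,\phi_\tau)-\hat b(y_\tau,\phi_\sigma)\ge\kappa(\phi_\tau-\phi_\sigma)\ge0,
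\]
and it gives $|a_\tau|\le(L/\kappa+m)(b_\tau-b_\sigma)$. The reversed statements are proved in the same way.
\end{proof}

Define a continuous function on $\Sigma$ by
\[
D_i=\min\{c_i\omega^2,\ \kappa_1(c_i')^2\}\quad\text{if }c_i'\omega>0,\qquad D_i=0\quad\text{otherwise.}
\]
We will use the one-dimensional area formula \cite{EG}: for a $C^1$ function $g$ and a Borel function $h\ge0$ on a compact interval,
\begin{equation}\label{area}
\int h\,|g'|\,d\tau=\int_{\mathbb R}\ \sum_{\tau:\,g(\tau)=\ell}h(\tau)\ d\ell .
\end{equation}

\begin{lemma}\label{pair}
There is a constant $C$ such that $\int_0^T(c_i'\,\omega+D_i)\,d\tau\le C$ for all $T>0$.
\end{lemma}
\begin{proof}
The integrand is $ab+D_i$. It is positive only when $a$ and $b$ have the same sign, and we will charge those times to earlier times at which the signs differ.

Let $E$ be the set of $\tau\in(0,T)$ with $a_\tau<0$ and $b_\tau<0$. For $\tau\in E$, let $\sigma(\tau)$ be the least $\sigma\ge0$ such that
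\[
x\ge x_\tau\quad\text{and}\quad y\ge y_\tau\quad\text{throughout }[\sigma,\tau].
\]
Thus $\sigma(\tau)<\tau$ is the time of last entry into the quadrant with corner $(x_\tau,y_\tau)$. The map $\sigma$ is lower semicontinuous, and hence Borel. If $\sigma=\sigma(\tau)>0$, the entry is through one of the two sides, so either $y_\sigma=y_\tau$ and $b_\sigma\ge0$, or $x_\sigma=x_\tau$ and $a_\sigma\ge0$. Partition $E$ into the set $E_0$ where $\sigma(\tau)=0$, the set $E_1\subseteq E\setminus E_0$ where the first alternative holds, and the remainder $E_2$.

If $\tau_1<\tau_2$ in $E$ have the same value of $y$, then $y$ falls below this value just after $\tau_1$. Hence $\sigma(\tau_2)>\tau_1>\sigma(\tau_1)$. The same is true if they have the same value of $x$. So $\sigma$ is injective on each level set of $x$ or of $y$ in $E$. In particular $x$ is injective on $E_0$.

Let $U$ be the set of $\sigma\in[0,T]$ such that $x_\sigma\ge x_\tau$ and $y_\sigma\ge y_\tau$ for some $\tau\in E$. This is a countable union of compact sets. It has the disjoint subsets
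\[
U_1=\{\sigma\in U: a_\sigma<0\le b_\sigma\},\qquad U_2=\{\sigma\in U: b_\sigma<0\le a_\sigma\}.
\]
By Lemma~\ref{compare}, for $\tau\in E_1$ we have $\sigma(\tau)\in U_1$ and $|a_{\sigma(\tau)}|\ge|a_\tau|+x_\tau|b_\tau|$. Comparing the sums in (\ref{area}) level by level, with $g=y$, gives
\[
\int_{E_1}(ab+xb^2)=\int_{E_1}(|a|+x|b|)\,|y'|\le\int_{U_1}|a|\,|y'|=\int_{U_1}|ab| .
\]
For $\tau\in E_2$ we have $\sigma(\tau)\in U_2$ and $|b_{\sigma(\tau)}|\ge|b_\tau|+\kappa_1|a_\tau|$. Taking $g=x$ gives
\[
\int_{E_2}(ab+\kappa_1a^2)=\int_{E_2}(|b|+\kappa_1|a|)\,|x'|\le\int_{U_2}|ab| .
\]
Finally, $D_i\le\sqrt{\kappa_1m}\,|ab|$, and $\int_{E_0}|x'|\le m$ by (\ref{area}). So
\[
\int_{E_0}(ab+D_i)\le C_0:=(1+\sqrt{\kappa_1m})\,m\max_\Sigma|\omega| .
\]
On $U_1\cup U_2$ we have $ab\le0$ and $D_i=0$. Adding the three estimates,
\[
\int_{E\cup U_1\cup U_2}(ab+D_i)\le C_0 .
\]

Reversing all inequalities gives the same estimate for the set $\tilde E$ where $a,b>0$, with corresponding sets $\tilde U_1,\tilde U_2\subseteq\tilde U$. No time is charged twice. Indeed, a point of $U\cap\tilde U$ would give $\tau\in E$ and $\tilde\tau\in\tilde E$ with $x_{\tilde\tau}\ge x_\tau$ and $y_{\tilde\tau}\ge y_\tau$. Part 1 of Lemma~\ref{compare} would then give $a_{\tilde\tau}<0$, a contradiction. The integrand is nonpositive at almost all remaining times, so the lemma holds with $C=2C_0$.
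\end{proof}

\subsection{With independent cations, limit sets consist of rest points}

\begin{proof}[Proof of Lemma \ref{dichotomy} under A6(ii)]
By (\ref{half}) and (\ref{compact}),
\begin{equation}\label{sum}
\textstyle\sum_+c_i'\,\omega=\gamma_+X\omega^2\ge0\quad\text{on }\Sigma .
\end{equation}
Summing Lemma~\ref{pair} over the cations therefore gives $\int_0^\infty D_i\,d\tau<\infty$ for each cation. As $D_i$ is uniformly continuous along the solution, it vanishes on $\Omega$. Since $c_i>0$ on $\Omega$, we have $c_i'\omega\le0$ there. Then (\ref{sum}) forces
\[
c_i'\,\omega=0\quad\text{on }\Omega,\text{ for every cation }i .
\]

Consider a complete orbit in $\Omega$. Suppose first that $\omega\equiv0$ on it. Then $X$ and $c_N$ are constant, and so is $\phi$, because $j_N(c_N,\phi)=0$. Each cation satisfies $c_i'=-j_i(c_i,\phi)$. A complete solution of this equation in $[0,m]$ is constant, since $\partial_cj_i>0$. So the orbit is a rest point.

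Otherwise, take a maximal interval on which $\omega\ne0$. On it all cation concentrations are constant. At a finite endpoint $\omega$ and all $c_i'$ would vanish, so the orbit would reach a rest point in finite time. This is impossible, and the interval is $\mathbb R$. If $X\equiv0$, the orbit is a rest point. If not, $X$ is strictly monotone and bounded, so it has a positive limit in one time direction. The orbit then converges in that direction to a rest point with $X>0$, and $e\in\Omega$.

Thus either $e\in\Omega$, or $\Omega$ consists of rest points with $X=0$.
\end{proof}

\subsection{Global stability of steady states}

\begin{lemma}\label{shrink}
If a steady state exists, then $\omega<0$ at every rest point of (\ref{compact}) with $X=0$.
\end{lemma}
\begin{proof}
Let $(c^*,X^*,\phi^*)$ be the steady state, and suppose that a rest point has $X=0$ and $\omega\ge0$. Then $c_N=m$, and
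\[
j_N(m,\phi)\le0=j_N(m-\gamma_-X^*,\phi^*)\le j_N(m,\phi^*).
\]
So $\phi\ge\phi^*$, strictly if $\gamma_->0$. For each cation, $J_i=-c_i\omega\le0$. By Lemma~\ref{order},
\[
\textstyle m=\sum_+c_i\le\sum_+c_i^*=m-\gamma_+X^*,
\]
with strict inequality if $\gamma_->0$. As $\gamma_\pm\ge0$ and $\gamma_++\gamma_-=1$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Global existence and positivity were shown above. If there is no steady state, Lemma~\ref{dichotomy} gives $X\to0$, that is, $v\to\infty$.

Suppose that there is a steady state $e$, and that some solution does not converge to it. By Lemmas~\ref{dichotomy} and~\ref{shrink}, $X\to0$ and $\omega<0$ on the compact set $\Omega$. Then $X'=-X\omega>0$ at all late times, which is impossible for a positive function tending to zero. So every solution converges to $e$, and $e$ is stable by Theorem~\ref{local}.
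\end{proof}

\section{Conclusions}

For the pump-leak models considered here, the valences alone decide whether uniqueness and local stability hold for all monotone kinetics. No smallness of the pump is needed. For the standard GHK model in osmotic equilibrium with $-1\le z<1$, the long-term behaviour of every solution is determined by the ratio of the sodium and potassium permeabilities.

The global result is narrower than the local one. We have not proved global stability for $\varepsilon>0$, for several anions, or for an exchange pump with more than two cations. In each of these cases the pair formed by one concentration and the volume is no longer driven by $\phi$ alone, which is what Lemma~\ref{compare} uses. Cotransporters and voltage-dependent exchange lie outside condition A2, and it would be of interest to know which of them preserve the sector property in Lemma~\ref{sector}.

\appendix
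\section{Instability in Example 3}\label{app}

Let $z<-1$, so that $\gamma_+<0$ and $|\gamma_+|<\gamma_-$. Take $m=1$ and fix $\phi<0$. Put
\[
c_3=e^\phi,\qquad X=(1-e^\phi)/\gamma_-,\qquad S=1-\gamma_+X .
\]
Then $1<S<2-e^\phi<e^{-\phi}$. For small $\delta>0$ let
\[
c_1^e=1-\delta,\qquad c_2^e=\delta,\qquad c_2=2\delta e^{-\phi},\qquad c_1=S-c_2 .
\]
These values satisfy (\ref{half}), together with $c_1e^\phi<c_1^e$ and $c_2e^\phi>c_2^e$. So we can choose $P_1,P_2>0$ to make $\ell_1=-3$ and $\ell_2=2$. With $P_3=1$ and the pump law $p(c)=(c/c_1)^h$, we obtain a steady state of (\ref{standard}) for every $h\ge1$.

Formula (\ref{Delta}) was derived without A3. As $s\to+\infty$ we have $T_\pm=m+\varepsilon s/2+o(1)$, so $\Delta(s)>0$ for large $s$. At $s=0$,
\[
\Delta(0)=X\big(\gamma_-R_+(0)+\gamma_+R_-(0)\big),\qquad R_-(0)=e^\phi .
\]
Here $\lambda_1=P_1B(-\phi)+h/c_1$ and $\rho=2h/c_1$. Hence
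\[
R_+(0)\to\frac{2\beta_1/3+\beta_2}{\lambda_2}\qquad\text{as }h\to\infty .
\]
As $\delta\to0$, $P_1$ stays bounded, while $P_2=2/(B(\phi)\delta)$. So $\beta_1$ and $\beta_2$ stay bounded, and $\lambda_2\to\infty$. Taking $\delta$ small and then $h$ large gives $\Delta(0)<0$, and there is a positive eigenvalue.

Finally, the function (\ref{H}) satisfies $H(\phi)=0$ and $H'(\phi)=\Delta(0)/X<0$. It still tends to $-\infty$ as $\phi\to-\infty$, so it has another zero at a more negative potential. This zero is a second steady state.

\end{document}
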